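\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\vol{{\rm vol}}
\def\epi{\operatorname{epi}}

\begin{document}

\title{Floating functions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Sch\"utt and Werner expressed the affine surface area of a log concave function as a limit involving its floating functions. We give a short proof of their theorem, with no additional hypotheses. It rests on one inequality, which bounds the floating function of a convex function by a mean value of that function. The rolling function, on which the earlier proof depends, is not needed.
\end{abstract}

\section{Introduction}

Removing from a convex body all caps of volume at most $\delta$ leaves its convex floating body, a notion due to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner \cite{SW}. As $\delta\to0$, the suitably normalized loss of volume converges to Blaschke's affine surface area \cite{Blaschke}. For arbitrary convex bodies this is the theorem of \cite{SW}.

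Li, Sch\"utt and Werner \cite{LSW} carried out the same construction on the epigraph of a convex function $\psi$. What remains is the epigraph of the floating function $\psi_\delta$, and their main result is the following.

\vskip 2mm
\noindent
{\bf Theorem 1} \cite{LSW}{\bf .}
{\em Suppose that $\psi:\R^n\to\R$ is convex and $0<\int_{\R^n}e^{-\psi}dx<\infty$, and put
$c_{n+1}=\frac12\big(\frac{n+2}{\vol_n(B_2^n)}\big)^{\frac2{n+2}}$. Then
$$
\lim_{\delta\to0}\frac{\int_{\R^n}(e^{-\psi}-e^{-\psi_\delta})\,dx}{\delta^{2/(n+2)}}
=c_{n+1}\int_{\R^n}\big(\det\nabla^2\psi\big)^{\frac1{n+2}}e^{-\psi}\,dx .
$$}

The argument in \cite{LSW} follows the plan of \cite{SW}. The pointwise limit is found by comparing the epigraph with ellipsoids and estimating their caps. Most of the work goes into exchanging limit and integral. For this a majorant is built from the rolling function, the radius of the largest inscribed ball touching a given boundary point. Its integrability is derived from the rolling theorem of \cite{SW}, a dyadic decomposition and Schwarz symmetrization. Theorem 1 has since been carried over to Ulam floating functions \cite{LWYZ} and, again by means of the rolling function, to weighted floating functions \cite{STTW}.

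Our proof uses no majorant. An affine function equals its mean over any set symmetric about the point of evaluation, and this gives at once
$$
\psi_\delta(x)\le\frac1{\vol_n(E)}\left(\delta+\int_E\psi(x+y)\,dy\right)
$$
for every convex body $E=-E$. Taking for $E$ an ellipsoid adapted to the Hessian gives the sharp pointwise upper bound. Taking a ball whose radius is a small multiple of $\delta^{1/(n+2)}$ gives uniform integrability on bounded sets. The same averaging, done on the sphere, controls the tails. Apart from basic convexity and integration theory we use only Alexandrov's theorem, which is already needed to state the result.

Several ingredients have precedents. The pointwise limit in Lemma \ref{pointwise} is that of \cite{LSW}, with a different proof. Means over ellipsoids are known to detect $\det\nabla^2\psi$; see the mean value formulas for the Monge--Amp\`ere equation in \cite{BCMR}. Estimate (\ref{laplace}) is a form of the classical fact that the Laplacian of a convex function is a locally finite measure \cite[Section 6.3]{EG}. For bounded sets, Lemma \ref{global} reduces to the known upper bound for the volume of the wet part \cite{BL,SW}. The contribution of this note is to obtain the pointwise bound, the uniform integrability and the tail estimate from the one averaging argument.

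\section{Floating sets and floating functions}

We write $\|\cdot\|$ for the Euclidean norm, $B_2^n$ for the closed unit ball of $\R^n$, and $\sigma$ for the surface measure on $S^n=\partial B_2^{n+1}$. Also $t_+=\max(t,0)$. The closed half spaces bounded by a hyperplane $H$, taken in either order, are $H^+$ and $H^-$. The two definitions below are those of \cite{LSW}.

\begin{definition}
Let $C\subseteq\R^{n+1}$ be closed and convex with non-empty interior, and let $\delta>0$. The floating set of $C$ is
$$
C_\delta=\bigcap\big\{H^+:\ \vol_{n+1}(C\cap H^-)\le\delta\big\}.
$$
\end{definition}

Every closed half space containing $C$ occurs in this intersection, so $C_\delta\subseteq C$.

\subsection{Convex and log concave functions}

From now on $\psi:\R^n\to\R$ is convex, $f=e^{-\psi}$ is integrable, and $\epi\psi=\{(x,t):t\ge\psi(x)\}$.

\begin{definition}
The floating functions $\psi_\delta$ and $f_\delta$ are given by $\epi\psi_\delta=(\epi\psi)_\delta$ and $f_\delta=e^{-\psi_\delta}$.
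\end{definition}

A half space that meets $\epi\psi$ in finite volume contains no upward vertical ray. It therefore has the form $\{(x,t):t\le\ell(x)\}$ with $\ell$ affine. Hence
\begin{equation}\label{sup}
\psi_\delta(x)=\sup\left\{\ell(x):\ \ell\text{ affine},\ \int_{\R^n}(\ell-\psi)_+\,dy\le\delta\right\}\ \ge\ \psi(x).
\end{equation}

The convex set $\{\psi\le\psi(0)+1\}$ has finite volume and contains a ball around $0$, so it is bounded. Choose $\rho$ such that $\psi>\psi(0)+1$ on the sphere $\|x\|=\rho$. By convexity,
\begin{equation}\label{growth}
\psi(x)\ge\psi(0)+\|x\|/\rho\qquad\text{for }\|x\|\ge\rho .
\end{equation}

Alexandrov's theorem (\cite{Alexandrov}; see \cite[Section 6.4]{EG}) says that for almost every $x$ there are a vector $\nabla\psi(x)$ and a positive semidefinite matrix $\nabla^2\psi(x)$ such that, as $y\to0$,
\begin{equation}\label{taylor}
\psi(x+y)=\psi(x)+\langle\nabla\psi(x),y\rangle+\tfrac12\langle\nabla^2\psi(x)y,y\rangle+o(\|y\|^2).
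\end{equation}

\section{Main theorem and remarks}

We abbreviate
$$
D_\delta=\frac{\psi_\delta-\psi}{\delta^{2/(n+2)}},\qquad
F_\delta=\frac{f-f_\delta}{\delta^{2/(n+2)}},\qquad
D=c_{n+1}\big(\det\nabla^2\psi\big)^{\frac1{n+2}} .
$$
In this notation the result to be proved is as follows.

\begin{theorem}\label{main}
Let $\psi:\R^n\to\R$ be convex with $0<\int_{\R^n}e^{-\psi}dx<\infty$. Then
$$
\lim_{\delta\to0}\int_{\R^n}F_\delta\,dx=\int_{\R^n}D\,e^{-\psi}\,dx<\infty .
$$
\end{theorem}

The same lemmas give a local statement about $\psi_\delta$ itself.

\begin{proposition}\label{local}
As $\delta\to0$, $D_\delta\to D$ in $L^1(B)$ for every ball $B\subset\R^n$.
\end{proposition}

\noindent
{\bf Remark.} The following example is not used in the proof. It explains why we estimate the tails of $F_\delta$ and not those of $D_\delta e^{-\psi}$. Let $n=1$ and
$$
\psi(x)=\sum_{k\ge0}a_k(|x|-k)_+,\qquad a_0=1,\qquad a_k=\exp\big(e^{\psi(k)}\big)\quad(k\ge1).
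$$
This is a valid recursion, as $\psi(k)$ depends only on $a_0,\dots,a_{k-1}$. Fix $\delta\le1$ and $k\ge1$, and let $\ell_k$ be the affine function equal to $\psi$ on $[k-1,k]$. Then $\psi(x)\ge\ell_k(x)+a_k(x-k)_+$ on $\R$. For $a_k^{-1/2}\le s\le1$ put $m=\delta/(4s^2)\le a_k/2$ and $\ell(x)=\ell_k(x)+m(x-k+2s)$. The function $(\ell-\psi)_+$ lies below a triangle of base at most $4s$ and height $2ms$, so its integral is at most $\delta$. By (\ref{sup}), $(\psi_\delta-\psi)(k-s)\ge\delta/(4s)$, and so
$$
\int_{k-1}^k(\psi_\delta-\psi)e^{-\psi}dx\ge\frac\delta8\,e^{-\psi(k)}\log a_k=\frac\delta8 .
$$
Thus $\int_\R D_\delta e^{-\psi}dx=\infty$ for all $\delta\le1$, although $D=0$ almost everywhere. In particular, the $D_\delta$ need not have a majorant integrable against $e^{-\psi}$. The formula $\int D_\delta e^{-\psi}dx\to\int De^{-\psi}dx$, stated as Proposition 2 in the arXiv version of \cite{LSW}, therefore requires a further hypothesis. Theorem \ref{main} requires none.

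\section{Proof of Theorem \ref{main}}

We begin with the averaging inequality. It shows in particular that $\psi_\delta$ is finite.

\begin{lemma}\label{mean}
For every convex body $E=-E$ in $\R^n$, every $x\in\R^n$ and every $\delta>0$,
$$
\psi_\delta(x)\le\frac1{\vol_n(E)}\left(\delta+\int_E\psi(x+y)\,dy\right).
$$
\end{lemma}

\begin{proof}
Let $\ell$ be admissible in (\ref{sup}). Since $E$ is symmetric and $\ell\le(\ell-\psi)_++\psi$,
\[
\vol_n(E)\,\ell(x)=\int_E\ell(x+y)\,dy\le\delta+\int_E\psi(x+y)\,dy .\qedhere
\]
\end{proof}

Applied to ellipsoids, it identifies the pointwise limit.

\begin{lemma}\label{pointwise}
If (\ref{taylor}) holds at $x$, then $\lim_{\delta\to0}D_\delta(x)=D(x)$.
\end{lemma}

\begin{proof}
For a positive definite matrix $A$ put
$$
q_A(y)=\tfrac12\langle Ay,y\rangle,\qquad h_A=c_{n+1}(\det A)^{\frac1{n+2}},\qquad E_A=\{q_A\le h_A\}.
$$
The ellipsoid $\{q_A\le s\}$ has volume $\vol_n(B_2^n)(2s)^{n/2}(\det A)^{-1/2}$. Integrating over $0\le s\le t$ gives
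\begin{equation}\label{paraboloid}
\int_{\R^n}(t-q_A)_+\,dy=\Big(\frac t{h_A}\Big)^{\frac{n+2}2},
\qquad\text{in particular}\qquad
\int_{E_A}(h_A-q_A)\,dy=1 .
\end{equation}
Let $r=\delta^{1/(n+2)}$ and
$$
p_r(y)=r^{-2}\big(\psi(x+ry)-\psi(x)-r\langle\nabla\psi(x),y\rangle\big).
$$
The function $p_r$ is convex and $p_r(0)=0$. By (\ref{taylor}), $p_r(y)\to\frac12\langle\nabla^2\psi(x)y,y\rangle$ uniformly on bounded sets as $r\to0$.

For the upper bound take $A=\nabla^2\psi(x)+\varepsilon I$ with $\varepsilon>0$. Lemma \ref{mean} with $E=rE_A$, followed by (\ref{paraboloid}), gives
$$
\limsup_{\delta\to0}D_\delta(x)
\le\lim_{r\to0}\frac{1+\int_{E_A}p_r\,dy}{\vol_n(E_A)}
\le\frac{1+\int_{E_A}q_A\,dy}{\vol_n(E_A)}=h_A ,
$$
and $h_A\to D(x)$ as $\varepsilon\to0$.

For the lower bound we may assume that $A=\nabla^2\psi(x)$ is positive definite, since otherwise $D(x)=0\le D_\delta(x)$. Let $0<t<h_A=D(x)$. For small $r$ we have $p_r>t$ on $\partial E_A$, and hence outside $E_A$ by convexity. The affine function $\ell(x+y)=\psi(x)+\langle\nabla\psi(x),y\rangle+tr^2$ therefore satisfies
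$$
\frac1\delta\int_{\R^n}(\ell-\psi)_+\,dy=\int_{E_A}(t-p_r)_+\,dy\ \longrightarrow\ \int_{E_A}(t-q_A)_+\,dy<1 .
$$
So for small $\delta$ it is admissible in (\ref{sup}), and $D_\delta(x)\ge t$.
\end{proof}

Applied to small balls, Lemma \ref{mean} gives uniform integrability.

\begin{lemma}\label{uniform}
The functions $D_\delta$, $0<\delta\le1$, are uniformly integrable on every ball $B\subset\R^n$.
\end{lemma}

\begin{proof}
For $0<s\le1$ let $M_s\psi(x)$ be the mean of $\psi$ over $x+sB_2^n$. By convexity, $M_s\psi\ge\psi$. Fix a smooth, compactly supported $\eta\ge0$ with $\eta=1$ on $B$. The functions $M_s\eta-\eta$ are supported in a fixed ball. By Taylor's formula they are uniformly $O(s^2)$, because the linear term has mean zero. Fubini's theorem now gives
\begin{equation}\label{laplace}
\int_B(M_s\psi-\psi)\,dx\le\int_{\R^n}\eta\,(M_s\psi-\psi)\,dx=\int_{\R^n}\psi\,(M_s\eta-\eta)\,dx\le as^2,
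\end{equation}
with $a$ independent of $s$.

Let $0<\varepsilon\le1$ and $s=\varepsilon\delta^{1/(n+2)}$. By Lemma \ref{mean} with $E=sB_2^n$,
$$
0\le D_\delta\le L_\varepsilon+\varepsilon^2\,\frac{M_s\psi-\psi}{s^2},
\qquad\text{where}\quad L_\varepsilon=\frac1{\varepsilon^n\,\vol_n(B_2^n)} .
$$
Hence $\int_B(D_\delta-L_\varepsilon)_+\,dx\le a\varepsilon^2$ for all $\delta\le1$. As $\varepsilon$ is arbitrary, this is uniform integrability.
\end{proof}

The last lemma will control the tails. Its proof repeats that of Lemma \ref{mean} on the sphere, with the gauge function in place of $\psi$.

\begin{lemma}\label{global}
Let $C\subseteq\R^{n+1}$ be closed and convex, with an interior point $z_0$. There is a constant $b$ such that for all sufficiently small $\delta$,
$$
\int_{C\setminus C_\delta}\frac{dz}{\|z-z_0\|^{n+2}}\le b\,\delta^{\frac2{n+2}} .
$$
\end{lemma}

\begin{proof}
After a translation and a dilation, $z_0=0$ and $2B_2^{n+1}\subseteq C$. Let $\delta<\min\{1,\frac12\vol_{n+1}(B_2^{n+1})\}$. A half space containing a point of $B_2^{n+1}$ contains half of the unit ball around that point, and this ball lies in $C$. So every $H^-$ with $\vol_{n+1}(C\cap H^-)\le\delta$ misses $B_2^{n+1}$, and has the form $\{z:\langle u,z\rangle\ge1\}$ with $\|u\|<1$. Let $U$ consist of these vectors $u$ and of $0$. The gauge functions of $C$ and of $C_\delta\subseteq C$ are
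$$
g(\theta)=\inf\{s>0:\theta/s\in C\},\qquad g_\delta(\theta)=\sup_{u\in U}\langle u,\theta\rangle ,
$$
and $0\le g\le g_\delta\le1$ on $S^n$.

In the coordinates $z=\theta/s$, with $\theta\in S^n$ and $s>0$, the measure $d\nu=\|z\|^{-(n+2)}dz$ becomes $ds\,d\sigma(\theta)$. The sets $C$, $C_\delta$ and $H^-$ become $\{s\ge g(\theta)\}$, $\{s\ge g_\delta(\theta)\}$ and $\{s\le\langle u,\theta\rangle\}$. The density of $\nu$ is at most $1$ on $H^-$, so $\nu(C\cap H^-)\le\delta$. Thus
\begin{equation}\label{polar}
\nu(C\setminus C_\delta)=\int_{S^n}(g_\delta-g)\,d\sigma,
\qquad
\int_{S^n}\big(\langle u,\theta\rangle-g(\theta)\big)_+\,d\sigma\le\delta\quad(u\in U).
\end{equation}

Let $r=\delta^{1/(n+2)}$ and let $Mg(\theta)$ be the mean of $g$ over $\{\xi\in S^n:\|\xi-\theta\|\le r\}$. This set has measure at least $cr^n$, where $c>0$ depends only on $n$. By symmetry its barycenter is $\lambda\theta$, with $\lambda$ independent of $\theta$. Moreover $\lambda\ge1-r^2/2$, because $\langle\xi,\theta\rangle=1-\|\xi-\theta\|^2/2$. Averaging $\langle u,\cdot\rangle\le g+(\langle u,\cdot\rangle-g)_+$ over this set and using (\ref{polar}), we get
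$$
\lambda\langle u,\theta\rangle\le Mg(\theta)+\frac\delta{cr^n}=Mg(\theta)+\frac{r^2}c\qquad(u\in U).
$$
Take the supremum over $u$. Since $0\le g_\delta\le1$, it follows that
$$
g_\delta\le Mg+\Big(\frac1c+\frac12\Big)r^2 .
$$
By Fubini's theorem $\int Mg\,d\sigma=\int g\,d\sigma$. So $\nu(C\setminus C_\delta)\le\sigma(S^n)(\frac1c+\frac12)r^2$ by (\ref{polar}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R\ge\rho$, with $\rho$ as in (\ref{growth}). We have $0\le F_\delta\le fD_\delta$, and $f$ is bounded on $RB_2^n$. By Lemma \ref{uniform}, the $F_\delta$ are uniformly integrable on this ball. By Lemma \ref{pointwise}, $F_\delta\to fD$ almost everywhere. On a set of finite measure these two properties imply convergence in $L^1$ (Vitali's theorem), so
\begin{equation}\label{inside}
\lim_{\delta\to0}\int_{\|x\|\le R}F_\delta\,dx=\int_{\|x\|\le R}fD\,dx<\infty .
\end{equation}

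Now let $C=\epi\psi$ and $z_0=(0,\psi(0)+1)$, and put
$$
m(R)=\sup\big\{e^{-t}\|z-z_0\|^{n+2}:\ z=(x,t)\in C,\ \|x\|>R\big\}.
$$
For such $z$, (\ref{growth}) gives $t-\psi(0)\ge\|x\|/\rho>R/\rho\ge1$, and hence $\|z-z_0\|\le(\rho+1)(t-\psi(0))$. Therefore $m(R)$ is finite and tends to $0$ as $R\to\infty$. By Lemma \ref{global}, for small $\delta$,
$$
\int_{\|x\|>R}(f-f_\delta)\,dx
=\int_{\|x\|>R}\int_{\psi(x)}^{\psi_\delta(x)}e^{-t}\,dt\,dx
\le m(R)\int_{C\setminus C_\delta}\frac{dz}{\|z-z_0\|^{n+2}}
\le b\,m(R)\,\delta^{\frac2{n+2}} .
$$
Together with (\ref{inside}) this yields
$$
\int_{\|x\|\le R}fD\,dx\le\liminf_{\delta\to0}\int_{\R^n}F_\delta\,dx
\le\limsup_{\delta\to0}\int_{\R^n}F_\delta\,dx\le\int_{\|x\|\le R}fD\,dx+b\,m(R).
$$
In particular the upper limit is finite. Letting $R\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Combine Lemmas \ref{pointwise} and \ref{uniform} with Vitali's theorem.
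\end{proof}

\end{document}
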